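# Geometric Random Graphs and Rado Sets in Separable Banach Spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the separable Banach spaces in which a random countable dense set can be geometrically Rado. Given a countable dense set, join each pair of its points at distance less than 1 independently with probability $p$. The set is *geometrically Rado* if two such graphs are almost surely isomorphic. Bonato, Janssen and Quas found measures on $C[0,1]$ for which almost every sampled set has this property, and obtained two different graphs in this way.

We show that a separable Banach space carries such a measure, with almost surely no repeated distances, exactly when it belongs to an explicit class of spaces of continuous functions with integer-weighted supremum norms. In every other space, two random graphs on a dense set without repeated distances are almost surely non-isomorphic. The class contains $C(K)$ for every compact metric space $K$. When $K$ is uncountable, we obtain continuum many pairwise non-isomorphic graphs.

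## 1. Overview

Let $X$ be a non-zero separable real Banach space, let $V\subset X$ be countable and dense, and let $0<p<1$. The *local area random graph* $\mathrm{LARG}(V,p)$ has vertex set $V$, and each pair of distinct vertices at distance less than 1 forms an edge independently with probability $p$. The set $V$ is *geometrically Rado* if, for each $p$, two independent samples are almost surely isomorphic. It is *strongly non-Rado* if, for each $p$, they are almost surely non-isomorphic.

The vertex set may itself be random. Let $\mu$ be a fully supported Borel probability measure on $X$, and let $V$ be the set of terms of a sequence sampled from $\mu^{\mathbb N}$, where $\mathbb N=\{1,2,\ldots\}$. We call $\mu^{\mathbb N}$ *universally geometrically Rado* if there is one graph to which $\mathrm{LARG}(V,p)$ is almost surely isomorphic, for almost every $V$ and every $p$.

We ask which spaces carry such a measure. Some non-degeneracy must be imposed, since exceptional Rado sets exist even in $\ell^2$ [BWZ], and a measure could be concentrated on one of them. We use the condition of [BWZ]. A set has *no repeated distances* if distinct two-point subsets have distinct diameters. We call $\mu$ *admissible* if it is non-atomic and fully supported, and almost every $V$ has no repeated distances. Every fully supported measure that vanishes on spheres is admissible.

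Bonato and Janssen [BJ] introduced the model and showed that the finite-dimensional spaces $\ell^\infty_d$ carry admissible measures with the universal property. Balister, Bollobás, Gunderson, Leader and Walters [BBGLW] proved that in every other finite-dimensional space almost all sets are strongly non-Rado, and asked what happens in infinite dimensions.

Bonato, Janssen and Quas obtained the universal property for $c_0$ and $c$ in [BJQ1], and for $C[0,1]$ in [BJQ2]. On $C[0,1]$ they found two graphs. One arises from random polynomials, piecewise linear functions and integrated Brownian motion, and the other from Brownian motion. To our knowledge, these three spaces were the only infinite-dimensional examples.

In the other direction, Šemrl treated $\ell^p$ for $1<p<\infty$ (see [BWZ, Section 1]). Balogh, Walters and Zsák [BWZ] proved that in a strictly convex reflexive space of dimension at least 2, every countable dense set without repeated distances is strongly non-Rado. They posed the general classification problem and singled out $\ell^1$ as an open case. Wang, Tang and Luo [WTL] recently proved rigidity theorems for further classes, including uniformly non-square spaces and strictly convex spaces with separable dual.

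In this paper we give a classification valid for all separable Banach spaces. Call $X$ *integer-weighted* if it is linearly isometric to a space of continuous real functions on some topological space $L$ with the following properties.

- **(IW1)** There is a function $n\colon L\to\mathbb N$, not necessarily continuous, such that $\|f\|=\sup_{s\in L}|f(s)|/n(s)$ for all $f\in X$.
- **(IW2)** There is a strictly positive $u\in X$ such that $X$ contains every continuous $g$ with $|g|\le u$.

Examples include $C(K)$ for every compact metric space $K$, and every separable closed subspace of $\ell^\infty$ that contains $c_0$. Our results are as follows.

1. The space $X$ carries an admissible $\mu$ with $\mu^{\mathbb N}$ universally geometrically Rado **if and only if** it is integer-weighted. Otherwise, every countable dense set without repeated distances is strongly non-Rado (Theorem 14). The second alternative holds in every infinite-dimensional space with no isometric copy of $c_0$ (Corollary 15).
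2. If $K$ is an uncountable compact metric space, such as $[0,1]$, then these measures on $C(K)$ produce $2^{\aleph_0}$ pairwise non-isomorphic graphs, the largest possible number (Theorem 17).
3. If $K$ is a cube or a closed smooth manifold, then familiar measures suffice, such as random polynomials in several variables (Corollary 6). For some other $K$, no fully supported Gaussian measure works (Theorem 18).

As in [BJQ2], the positive results rest on the *crossings* of two functions, the points at which they differ by an integer. The negative results rest on the Fourier coefficients of certain periodic functions that a graph isomorphism attaches to the extreme points of the dual ball.

## 2. Graph isomorphisms and the dual ball

Call a graph on a dense subset of $X$ *faithful* if, for every integer $k\ge2$, vertices $x$ and $y$ are at graph distance at most $k$ exactly when $\|x-y\|<k$. Almost every sample from $\mathrm{LARG}(V,p)$ is faithful ([BJ]; see also the proof of [BJQ2, Lemma 1]). An isomorphism of faithful graphs is a bijection $\theta\colon V\to W$ between dense sets such that
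$$
\|x-y\|<k\iff\|\theta x-\theta y\|<k\qquad(k=2,3,\ldots).\tag{1}
$$
We call any such bijection a *coarse step-isometry*. It is *normalized* if $\sup_{x\in V}\|\theta x-x\|<\infty$.

We use the following theorem of Dilworth [D] (see also [SV]). If $T\colon X\to X$ changes distances by a bounded amount, and every point of $X$ is within a fixed distance of $T(X)$, then $T-U$ is bounded for some surjective linear isometry $U$. As in [BJQ1], apply this to $x\mapsto\theta(v_x)$, where $v_x\in V$ and $\|v_x-x\|<1$. It follows that every coarse step-isometry has the form $U\theta_0$ with $\theta_0$ normalized.

Subsets of $X^*$ carry the weak\* topology unless we say otherwise. Let $E$ be the closure of the set of extreme points of the dual unit ball $B_{X^*}$. It is compact, metrizable and symmetric, and $\|x\|=\max_{e\in E}e(x)$.

**Theorem 1.** *Let $\theta\colon V\to W$ be a normalized coarse step-isometry. For each $e\in E\setminus\{0\}$ there is an increasing homeomorphism $\phi_e$ of $\mathbb R$ such that $\phi_e(t+1)=\phi_e(t)+1$ and*
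$$
e(\theta x)=\phi_e(e(x))\qquad(x\in V).
$$
*The map $(e,t)\mapsto\phi_e(t)$ is continuous.*

Related order-preservation statements appear in [BJQ2, Section 5] for $C[0,1]$, and in [WTL, Section 2] for Gâteaux derivatives of the norm. The recovery of extreme functionals from distances to remote points is familiar from work of Walsh [W].

*Proof.* We first show that for $x,y\in V$, $k\in\mathbb Z$ and $e\in E$,
$$
e(x-y)>k\implies e(\theta x-\theta y)\ge k.\tag{2}
$$
By approximation we may assume that $e$ is extreme. Take any $\epsilon>0$ with $e(x-y)>k+3\epsilon$, and put $A=\{x-y,\theta x-\theta y\}$. Choquet's lemma states that the open slices containing an extreme point of a compact convex set form a neighbourhood base there. Hence there are a unit vector $z$ and $\delta>0$ such that every $f\in B_{X^*}$ with $f(z)>1-\delta$ satisfies $|f(a)-e(a)|<\epsilon$ for $a\in A$.

Suppose that $(w_j)$ is a sequence for which $w_j-jz$ is bounded, and let $a\in A$. Let $f_j$ and $f_j'$ be norming functionals of $w_j$ and $w_j+a$. Then $f_j(z)\to1$, $f_j'(z)\to1$ and $f_j(a)\le\|w_j+a\|-\|w_j\|\le f_j'(a)$. For large $j$, therefore,
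$$
\big|\,\|w_j+a\|-\|w_j\|-e(a)\big|<\epsilon.\tag{3}
$$

Choose $v_j\in V$ at distance less than $\epsilon$ from $y-(j-\epsilon)z$. For large $j$ we have $j-2\epsilon<\|y-v_j\|<j$, and (3) with $w_j=y-v_j$ gives $\|x-v_j\|>j+k$. By (1), $\|\theta y-\theta v_j\|<j$ and $\|\theta x-\theta v_j\|\ge j+k$. Since $\theta$ is normalized, (3) also applies to $w_j=\theta y-\theta v_j$. It gives $e(\theta x-\theta y)>k-\epsilon$, which proves (2).

Now let $e\ne0$ and suppose only that $e(x-y)\ge k$. We argue as in [BJQ2, Lemma 3]. Choose $x_j\to x$ in $V$ with $e(x_j)>e(x)$. Given $\epsilon>0$, choose $v\in V$ with $\|\theta x-\theta v\|<2$ and $e(\theta x-\theta v)>2\|e\|-\epsilon$. By (1), $\|x-v\|<2$, and so $\|\theta x_j-\theta v\|<2$ for large $j$. Using (2),
$$
e(\theta y)+k\le e(\theta x_j)\le e(\theta v)+2\|e\|<e(\theta x)+\epsilon.
$$
The same argument applies to $\theta^{-1}$. Thus $e(x-y)\ge k$ if and only if $e(\theta x-\theta y)\ge k$.

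It follows that $e(x)+k\mapsto e(\theta x)+k$ is an order isomorphism between dense subsets of $\mathbb R$. Its extension to $\mathbb R$ is the required $\phi_e$.

Finally, given $(e_0,t_0)$ and $\epsilon>0$, choose $x,y\in V$ with $e_0(x)<t_0<e_0(y)$ and $e_0(\theta y-\theta x)<\epsilon$. For $(e,t)$ near $(e_0,t_0)$ we have $e(\theta x)<\phi_e(t)<e(\theta y)$. This proves continuity. ∎

Since the norm is a maximum over $E$, we can settle the question about distance 1 raised after [BJQ2, Lemma 1].

**Corollary 2.** *For every $k\in\mathbb N$, including $k=1$, a coarse step-isometry preserves each of the relations $\|x-y\|<k$, $\|x-y\|=k$ and $\|x-y\|>k$.*

To construct isomorphisms, we use the back-and-forth method of [BJ] in the following form.

**Lemma 3.** *Let $V,W\subset X$ be countable and dense. Let $\approx$ be a relation between tuples of distinct points of $V$ and equally long tuples of distinct points of $W$, which holds for the empty tuples. Suppose that whenever $\bar x\approx\bar y$:*

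- **(B1)** *$\|x_i-x_j\|<1$ if and only if $\|y_i-y_j\|<1$;*
- **(B2)** *for each $x\in V$ outside $\bar x$ there are infinitely many $y\in W$ with $(\bar x,x)\approx(\bar y,y)$, and likewise with the roles of $V$ and $W$ exchanged.*

*Then samples from $\mathrm{LARG}(V,p)$ and $\mathrm{LARG}(W,p')$ are almost surely isomorphic, for all $p,p'\in(0,1)$.*

*Proof.* Fix $r$-tuples $\bar x\approx\bar y$, a further point $x\in V$, and a set $I\subset\{i:\|x_i-x\|<1\}$. Consider the points $y$ supplied by (B2). By (B1), each has exactly $\{y_i:i\in I\}$ as its neighbours in $\bar y$ with probability at least $\min(p',1-p')^r$. These events are independent, so almost surely one of them occurs.

There are countably many choices of $\bar x,\bar y,x,I$. Almost surely the conclusion holds for all of them, and also with $V$ and $W$ exchanged. Then any partial isomorphism $\bar x\mapsto\bar y$ with $\bar x\approx\bar y$ extends to another whose domain, or range, contains a prescribed vertex. Alternating between the two sides gives an isomorphism. ∎

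If Lemma 3 applies to every two members of a family of vertex sets, equal or not, then all members almost surely give the same graph, for every $p$.

## 3. Smooth functions of several variables

We begin with a case in which the measures are explicit. Let $M$ be $[0,1]^d$ or a compact smooth manifold without boundary. The *faces* of the cube are its relatively open faces of all dimensions, including the interior. A manifold without boundary has itself as its only face.

Let $\bar f=(f_1,\ldots,f_r)$ be a tuple of smooth functions, and let $s$ lie in the face $Q$. Partition the indices according to the value of $f_i(s)$ modulo 1, and let $i^*$ be the least index in the class of $i$. We call $\bar f$ *transverse* if, at every $s$, the differentials $d(f_i-f_{i^*})$ with $i\ne i^*$ are linearly independent on the tangent space $T_sQ$.

Let $\Gamma$ be the group of diffeomorphisms of $M\times\mathbb R$ of the form $(s,t)\mapsto(\psi(s),\Phi(s,t))$, where $\psi$ is a diffeomorphism of $M$ and $\Phi(s,t+1)=\Phi(s,t)+1$. It acts on $C^\infty(M)$ by moving the graphs of functions; compare [BJQ2, Lemma 5]. Each element acts as a homeomorphism for the $C^1$ norm, and preserves the relation $\|f-g\|<1$ in the supremum norm.

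The next lemma is proved by the vector field method used for Thom's isotopy lemma.

**Lemma 4.** *The $\Gamma$-orbit of a transverse $r$-tuple is $C^1$-open in $C^\infty(M)^r$.*

*Proof.* Transversality is a $C^1$-open condition. Indeed, for a nearby tuple and a point near $s$, the partition refines the original partition at $s$, and in local coordinates the tangent space of the face contains $T_sQ$. Linear independence therefore persists near $s$, and $M$ is compact.

It now suffices to show that the endpoints of a line segment $(\bar f^\tau)_{0\le\tau\le1}$ of transverse tuples lie in one orbit. We seek a smooth vector field $v(\tau,s)$ tangent to the faces, and a smooth function $w(\tau,s,t)$ of period 1 in $t$, such that
$$
\partial_\tau f_i^\tau(s)+df_i^\tau(s)\,v(\tau,s)=w(\tau,s,f_i^\tau(s))\qquad(1\le i\le r).\tag{4}
$$

Fix $(\tau_0,s_0)$, with its partition and its face $Q$. By linear independence, on a neighbourhood of this point there is a smooth $v$ with values in $T_{s_0}Q$ for which the left side of (4) is the same for $i$ and $i^*$. For each class, choose a smooth 1-periodic function of $t$ that equals 1 near the value of that class at $(\tau_0,s_0)$ and vanishes near the values of the other classes. Multiply it by the left side of (4) for that class, and sum over the classes to obtain $w$. This solves (4) locally.

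The equations are affine in $(v,w)$, so a partition of unity in $(\tau,s)$ gives a global solution. The flow of $(v,w)$ from time 0 to time 1 belongs to $\Gamma$. By (4), it carries $\bar f^0$ to $\bar f^1$. ∎

**Theorem 5.** *There is a graph $\mathsf G_M$ with the following property. If $V$ is a countable $C^1$-dense subset of $C^\infty(M)$ in which every tuple of distinct elements is transverse, then $\mathrm{LARG}(V,p)$ is almost surely isomorphic to $\mathsf G_M$ for every $p$.*

*Proof.* Given two such sets $V$ and $W$, write $\bar x\approx\bar y$ if $\gamma\bar x=\bar y$ for some $\gamma\in\Gamma$. Then (B1) holds. For a further point $x\in V$, the tuple $(\bar y,\gamma x)$ lies in the open orbit of $(\bar x,x)$. The $C^1$-density of $W$ gives (B2), and Lemma 3 applies. ∎

**Corollary 6.** *Let $\mu$ be the law of $f+c$, where $f$ is a random smooth function on $M$ and $c$ is an independent real random variable with a density. Suppose that $\mu$ gives positive mass to every non-empty $C^1$-open subset of $C^\infty(M)$. Then $\mu^{\mathbb N}$ is universally geometrically Rado in $C(M)$, with graph $\mathsf G_M$.*

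*Proof.* A sample $(f_i+c_i)$ is almost surely $C^1$-dense. Condition on the $f_i$. Fix a face $Q$, a partition of a finite set of indices, and integers $k_i$. The random vector $(k_i-c_i+c_{i^*})_{i\ne i^*}$ has a density. By Sard's theorem, it is almost surely a regular value of $(f_i-f_{i^*})_{i\ne i^*}$ restricted to $Q$. There are countably many choices, so almost surely all tuples of distinct elements are transverse. ∎

For example, on $[0,1]^d$ one may take a polynomial with geometrically distributed degree and independent standard normal coefficients. The case $d=1$ is the theorem on polynomials in [BJQ2].

## 4. Integer-weighted spaces

Throughout this section $X$ is integer-weighted, and $L$, $n$ and $u$ are fixed. Since $L$ may have no non-trivial homeomorphisms, we can no longer move crossings. Instead, we build a measure under which only countably many patterns of crossings occur, although all distances are distinct.

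### 4.1. Crossing types

Let $J$ be the set of bounded continuous functions $h$ on $L$ such that, for each $\epsilon>0$, there is a constant $C$ with $|h|\le\epsilon+Cu$. This is a Banach space under the unweighted supremum norm $\|\cdot\|_\infty$. It contains every continuous $g$ with $|g|\le\max_i|h_i|$ for finitely many $h_i\in J$.

For $h\in J$, the truncations $\max(-ju,\min(h,ju))$ lie in $X$ by (IW2), and converge uniformly to $h$ as $j\to\infty$. Since $\|\cdot\|\le\|\cdot\|_\infty$ and $X$ is complete, we have $J\subset X$.

We identify $s\in L$ with the evaluation functional at $s$, which has norm at most $n(s)$. For $z\in X^*$ we write $f(z)$ in place of $z(f)$. Let $Y_m$ be the closure in $X^*$ of $\{s:n(s)=m\}$. This is a compact metrizable space. Put
$$
Y=\bigcup_mY_m,\qquad \|h\|_m=\frac1m\max_{Y_m}|h|,\qquad \|h\|_*=\limsup_{m\to\infty}\|h\|_m,
$$
with $\|h\|_m=0$ if $Y_m$ is empty. Then $\|h\|=\sup_m\|h\|_m$, and $\|\cdot\|_*$ is a continuous seminorm that vanishes on $J$.

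Tuples $\bar f,\bar g\in X^r$ have the same *type*, written $\bar f\sim\bar g$, if $f_i-g_i\in J$ for all $i$ and
$$
\operatorname{sgn}\big(f_i(z)-f_j(z)-k\big)=\operatorname{sgn}\big(g_i(z)-g_j(z)-k\big)
$$
for all $i,j$, all $z\in Y$ and all $k\in\mathbb Z$. We write $[\bar f]$ for the equivalence class, and give it the metric induced by $\|\cdot\|_\infty$.

A vector $c\in\mathbb R^r$ is *safe* for $\bar f$ at $s\in L$ if, for all $i\ne j$, the closed interval between $f_i(s)-f_j(s)$ and $f_i(s)-f_j(s)+c_i-c_j$ contains no integer. We perturb tuples using the bump functions
$$
\chi=\Big(1-\delta^{-1}\max_{g\in\{u,f_1,\ldots,f_r\}}|g-g(s)|\Big)^+,\qquad 0<\delta<u(s)/2.\tag{5}
$$
These satisfy $0\le\chi\le1$ and $\chi(s)=1$. Also $\chi\le2u/u(s)$, so $\chi\in J$.

**Lemma 7.**

1. *If $\bar f\sim\bar g$, then $\|f_i-f_j\|<1$ if and only if $\|g_i-g_j\|<1$.*
2. *The class $[\bar f]$ is a $G_\delta$ subset of $\bar f+J^r$.*
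3. *If $\bar f\sim\bar g$ and $f\in X$, then $(\bar f,f)\sim(\bar g,g)$ for some $g\in X$.*
4. *If $c$ is safe for $\bar f$ at $s$, then $\bar f+c\chi\sim\bar f$ for all sufficiently small $\delta$.*

*Proof.* For part 1, note that $\|h\|<1$ exactly when $\|h\|_*<1$ and $-m<h<m$ on $Y_m$ for every $m$. For $h=f_i-f_j$, these conditions depend only on the type.

For part 2, the required equalities are closed conditions. Each required strict inequality is imposed on an open subset of some $Y_m$, and such a subset is a countable union of compact sets. A strict inequality on a compact set is an open condition.

For part 3, take $g=f$ if $r=0$. Otherwise, consider pairs $\alpha,\beta\in\mathbb R^r$ for which $\alpha_i-\alpha_j-k$ and $\beta_i-\beta_j-k$ always have the same sign. Let $\Phi(\alpha,\beta,\cdot)$ be the increasing homeomorphism of $\mathbb R$ that sends each node $\alpha_i+k$ to $\beta_i+k$ and is affine between consecutive nodes. Then $|\Phi(\alpha,\beta,t)-t|\le\max_i|\alpha_i-\beta_i|$.

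The function $\Phi$ is jointly continuous. To see this, take a convergent sequence of arguments. Pass to a subsequence along which $t=(1-\lambda)(\alpha_i+k)+\lambda(\alpha_j+l)$, where the two nodes are consecutive, $i,j,k,l$ are fixed, and $\lambda\in[0,1]$ converges. The value of $\Phi$ is $(1-\lambda)(\beta_i+k)+\lambda(\beta_j+l)$. In the limit the two nodes are consecutive or equal, so the same formula holds there.

Define $g(s)=\Phi(\bar f(s),\bar g(s),f(s))$. This is continuous, and $|g-f|\le\max_i|g_i-f_i|$. Hence $g\in f+J\subset X$. By continuity the defining formula holds on every $Y_m$, so $(\bar f,f)\sim(\bar g,g)$.

For part 4, formula (5) likewise holds on $Y$. Where $\chi=0$, nothing changes. Where $\chi>0$, the old and new values of $f_i-f_j$ lie within $2\delta$ of the integer-free interval in the definition of safety. ∎

### 4.2. General position

A distance may be impossible to change without changing the type. This can happen if it is attained at a crossing, or approached only where $n$ tends to infinity. We now impose conditions that exclude both possibilities. Let
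$$
H=\{h\in X:\ \|h'\|>\|h'\|_*\text{ for every non-zero }h'\in h+J\}.
$$
Clearly $0\in H$ and $H=-H=H+J$.

**Lemma 8.** *The set $H$ is comeagre in $X$.*

*Proof.* If $\|\cdot\|_*$ vanishes identically, then $H=X$. Otherwise, for $R\in\mathbb N$ let $H_R$ be the open set of those $h$ for which $|h(s)|>n(s)\|h\|_*+R$ for some $s\in L$. Then $\bigcap_RH_R\subset H$, so it suffices to show that $H_R$ is dense.

The functions $h$ with $\|h\|_*>0$ are dense. Given such an $h$ and $\epsilon>0$, there is $s\in L$ with $(1+\epsilon)|h(s)|>n(s)\|h\|_*+R$. Define $\chi$ by (5) for the tuple $(h)$. Then $h\chi\in J$, so $h+\epsilon h\chi\in H_R$. Finally, $\|\epsilon h\chi\|\le\epsilon\|h\|$. ∎

Fix a countable set $D\subset L$ such that $D_m=\{s\in D:n(s)=m\}$ is dense in $Y_m$ for each $m$. A tuple $\bar f$, or the finite set it enumerates, is in *general position* if the following hold.

- **(GP1)** $f_i(s)-f_j(s)\notin\mathbb Z$ for all $s\in D$ and $i\ne j$.
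- **(GP2)** For each $m$ and $z\in Y_m$, every neighbourhood of $z$ in $Y_m$ contains a point $z'$ such that $f_i(z')-f_j(z')>f_i(z)-f_j(z)$ simultaneously for all $i,j$ with $f_i(z)-f_j(z)\in\mathbb N$.
- **(GP3)** $f_i-f_j\in H$ for all $i,j$.

These conditions depend only on the type, and they pass to subtuples. Condition (GP1) forces the entries to be distinct.

**Lemma 9.** *Let $F$ be a finite set in general position.*

1. *The functions $b$ for which $(F,b)$ is in general position are dense in $X$.*
2. *Let $(\bar a,a)$ and $\bar b$ each be a tuple of distinct elements of $F$, with $\bar a\sim\bar b$. Then $T=\{b:(\bar b,b)\sim(\bar a,a)\}$ is non-empty, and the $b\in T$ for which $(F,b)$ is in general position are $\|\cdot\|_\infty$-dense in $T$.*

*Proof.* We prove both parts together. In part 1 we take $T=X$ with its norm topology, and let $\bar b$ be empty. In part 2, Lemma 7 shows that $T$ is a non-empty $G_\delta$ subset of $a+J$. In both cases $T$ is a Baire space, and we show that each condition holds for a comeagre set of $b\in T$.

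In part 1, (GP3) is comeagre by Lemma 8. In part 2 it always holds, since $b-f\in a-f+J\subset H$ for $f\in F$.

For $b\in T$, the tuple $(\bar b,b)$ satisfies (GP1). Part 4 of Lemma 7 therefore gives the following.

> (†) Let $s\in D$. If the closed interval between $b(s)$ and $t$ contains no point $b_i(s)+k$ with $k\in\mathbb Z$, then there is $b'\in T$ with $b'(s)=t$ and $\|b'-b\|_\infty=|t-b(s)|$.

In particular, each condition $b(s)-f(s)\notin\mathbb Z$, with $s\in D$ and $f\in F$, is open and dense. This deals with (GP1).

For (GP2), write $\bar f=(F,b)$. In each $Y_m$ fix countably many pairs $C\subset O$, with $C$ compact and $O$ open, such that every point lies in $C$ for pairs with $O$ of arbitrarily small diameter. For such a pair and a non-empty finite set $P$ of triples $(i,j,k)$ with $k\in\mathbb N$, consider this condition.

> (∗) If some $z\in C$ satisfies $f_i(z)-f_j(z)=k$ for all $(i,j,k)\in P$, then some $z'\in O$ satisfies $f_i(z')-f_j(z')>k$ for all $(i,j,k)\in P$.

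These countably many conditions together imply (GP2). Each is open in $b$, because both the failure of its hypothesis and the truth of its conclusion are open. It remains to prove that each is dense.

Let $b\in T$ satisfy the hypothesis of (∗) at $z$. By (GP2) for $F$, there are points $s_l\in D_m\cap O$ tending to $z$ such that
$$
f(z)-g(z)\in\mathbb N\implies f(s_l)-g(s_l)>f(z)-g(z)\tag{6}
$$
for all $f,g\in F$. Then (6) also holds when $f$ and $g$ are entries of $(\bar b,b)$. In part 1 this is vacuous, and in part 2 it follows because $(\bar b,b)$ has the same type as a tuple from $F$.

Let $F_z$ consist of those $f\in F$ for which $\kappa(f)=f(z)-b(z)$ is an integer. For $f\in F_z$ put $t_l(f)=f(s_l)-\kappa(f)$, so that $t_l(f)\to b(z)$. By (6), $\kappa(f)>\kappa(g)$ implies $t_l(f)>t_l(g)$. Hence
$$
\alpha_l:=\max\{t_l(f):f\in F_z,\ \kappa(f)<0\}\;<\;\beta_l:=\min\{t_l(f):f\in F_z,\ \kappa(f)>0\},
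$$
where $\max\emptyset=-\infty$ and $\min\emptyset=\infty$. Any $b'$ with $\alpha_l<b'(s_l)<\beta_l$ satisfies the conclusion of (∗) at $z'=s_l$.

If $b$ itself does this for some $l$, we are done. Suppose that $b(s_l)\le\alpha_l$ for infinitely many $l$; the case $b(s_l)\ge\beta_l$ is symmetric. Along these $l$, both endpoints of $[b(s_l),\alpha_l]$ tend to $b(z)$. For large $l$, the only points $b_i(s_l)+k$ that this interval could contain are therefore the points $t_l(b_i)$ with $b_i\in F_z$. There are two cases.

- If $\kappa(b_i)<0$, then $t_l(b_i)<b(s_l)$, by (6) for $(\bar b,b)$.
- If $\kappa(b_i)\ge0$, then $t_l(b_i)>\alpha_l$, by (6) for $F$.

So the interval contains no such point. By (†) we may raise $b(s_l)$ to a value just above $\alpha_l$, and the perturbation is arbitrarily small for large $l$. ∎

**Lemma 10.** *If $\bar f$ is in general position, then the tuples with no repeated distances are dense in $[\bar f]$.*

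*Proof.* There are finitely many open conditions to satisfy, and every tuple in $[\bar f]$ is in general position. After relabelling, it therefore suffices to approximate $\bar f$ by tuples $\bar g\sim\bar f$ with $\|g_1-g_2\|\ne\|g_i-g_j\|$, where $1\notin\{i,j\}$.

Put $h=f_1-f_2$. By (GP3), $\|h\|=|h(z)|/m$ for some $m$ and $z\in Y_m$. Since $h\ne0$ and $z$ maximizes $|h|$ on $Y_m$, (GP2) shows that $h(z)\notin\mathbb Z$. Let $\sigma$ be the sign of $h(z)$, and let $I=\{l:f_l(z)-f_1(z)\in\mathbb Z\}$. Then $1\in I$ and $2\notin I$.

Take a small $\epsilon>0$, and then $s\in D_m$ close to $z$. The vector $c=\sigma\epsilon\mathbf 1_I$ is safe at $s$. This follows from the definition of $I$ for pairs of indices separated by $I$, and from (GP1) for the other pairs. We may also assume that $\sigma h(s)+\epsilon>|h(z)|$. For small $\eta>0$, the vector $c'=c+\sigma\eta\mathbf 1_{\{1\}}$ is safe too. Choose $\chi$ so that both $\bar f+c\chi$ and $\bar f+c'\chi$ lie in $[\bar f]$.

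The function $\rho(t)=\|h+t\sigma\chi\|$ is convex, and evaluation at $s$ gives $\rho(\epsilon)>\rho(0)$. Hence $\rho(\epsilon+\eta)>\rho(\epsilon)$. Our two tuples thus have different values of $\|g_1-g_2\|$. They differ only in their first entries, so they have the same value of $\|g_i-g_j\|$. One of them is as required. ∎

### 4.3. Construction of the measure

We alternate between adding points that witness extensions and splitting points in two. This scheme is adapted from the constructions of invariant measures by Petrov and Vershik [PV] and by Ackerman, Freer and Patel [AFP]. Lemmas 9 and 10 allow it to be carried out inside $X$ without repeating a distance.

**Theorem 11.** *Every integer-weighted space carries an admissible measure $\mu$ such that $\mu^{\mathbb N}$ is universally geometrically Rado. Given a finite set $F_1$ in general position with no repeated distances, $\mu$ may be chosen so that almost every sample contains a tuple of the same type as $F_1$.*

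*Proof.* If no $F_1$ is prescribed, take $F_1=\{0\}$. Fix a dense sequence $(x_k)$ in $X$. For each type $\tau$ of pairs, use part 2 of Lemma 7 to write $\tau=\bigcap_kO_k(\tau)$, where the sets $O_k(\tau)$ decrease and are open in the relevant coset of $J^2$. Put $\epsilon_0=1$.

Suppose that $F_k$ is finite, in general position, and has no repeated distances. We construct $F_{k+1}$ in three steps.

*Step 1.* By finitely many applications of Lemma 9, enlarge $F_k$ to a finite set $F_k^+$ in general position with two properties. It contains a point within $1/k$ of $x_k$. Also, whenever $(\bar a,a)$ and $\bar b$ are tuples of distinct elements of $F_k$ with $\bar a\sim\bar b$, it contains some $b$ with $(\bar b,b)\sim(\bar a,a)$.

*Step 2.* Choose $0<\epsilon_k\le\epsilon_{k-1}/2$ so small that the following holds whenever the points of $F_k^+$ are moved by elements of $J$ of supremum norm at most $2\epsilon_k$. Each pair $(f,g)$ of distinct points stays in $O_k([f,g])$, and the points coming from $F_k$ still have no repeated distances.

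*Step 3.* For each $f\in F_k^+$ in turn, apply part 2 of Lemma 9 with $a=f$ and with $\bar a=\bar b$ listing the rest of the current set. This adds a twin of $f$, within uniform distance $\epsilon_k/2$ of $f$, and preserves general position. Then use Lemma 10 to move all the points by less than $\epsilon_k/2$, preserving their joint type and removing repeated distances. Call the result $F_{k+1}$.

We obtain a two-to-one map $\pi$ from $F_{k+1}$ onto $F_k^+$ such that $f-\pi f\in J$, $\|f-\pi f\|_\infty\le\epsilon_k$, and $(f,g)\sim(\pi f,\pi g)$ whenever $\pi f\ne\pi g$.

A *branch* is a sequence $(f_l)_{l\ge k}$ with $f_k\in F_k^+$, $f_{l+1}\in F_{l+1}$ and $\pi f_{l+1}=f_l$. It has a limit $f_\infty\in f_k+J$, and $\|f_\infty-f_l\|_\infty\le2\epsilon_l$. Suppose that two branches pass through distinct points $f,g\in F_k^+$. At every later level they form a pair of type $\tau=[f,g]$. By Step 2, their pair of limits lies in every $O_l(\tau)$, and hence in $\tau$. Since types are determined by pairs, we have shown:

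> (‡) The limits of branches through distinct elements of $F_k^+$ form a tuple of the same type as those elements. In particular, the limits are distinct.

For $f\in F_k^+$, let $\Omega(k,f)$ be the set of limits of branches starting from $f$ at level $k$. It is a continuous injective image of $\{0,1\}^{\mathbb N}$. Let $\mu_{k,f}$ be the image on it of the fair coin-tossing measure. Let $\Omega$ be the union of all the sets $\Omega(k,f)$, and let $\mu$ be a convex combination of all the $\mu_{k,f}$ with positive coefficients.

The measure $\mu$ is non-atomic, and Step 1 shows that it has full support. Finitely many distinct points of $\Omega$ are limits of branches through distinct elements of $F_k$, for every large $k$. By Step 2, therefore, $\Omega$ has no repeated distances. So $\mu$ is admissible.

Almost every sample is a subset of $\Omega$ that meets each $\Omega(k,f)$ in an infinite set. By (‡), such a set contains a tuple of the same type as $F_1$. Let $V$ and $W$ be any two countable sets of this kind. We apply Lemma 3 to the relation $\sim$. Condition (B1) is part 1 of Lemma 7.

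For (B2), let $\bar v\sim\bar w$ be tuples of distinct points from $V$ and $W$, and let $v\in V$ be a further point. Choose $k$ so large that $(\bar v,v)$ and $\bar w$ are limits of branches through tuples $(\bar a,a)$ and $\bar b$ of distinct elements of $F_k$. By (‡), $\bar a\sim\bar b$. Step 1 supplies $b\in F_k^+$ with $(\bar b,b)\sim(\bar a,a)$. For each of the infinitely many $w\in W\cap\Omega(k,b)$,
$$
(\bar w,w)\sim(\bar b,b)\sim(\bar a,a)\sim(\bar v,v).
$$
The other direction is symmetric. ∎

## 5. Non-isomorphism

We return to an arbitrary separable Banach space $X$. We first prove the converse of Theorem 11, and then distinguish between graphs on a single space $C(K)$.

### 5.1. Frequencies

Let $\theta$ be a normalized coarse step-isometry. For $e\in E\setminus\{0\}$, the function $d_e(t)=\phi_e(t)-t$ has period 1, and $|d_e|\le\sup_x\|\theta x-x\|$. Its Fourier coefficients
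$$
c_k(e)=\int_0^1d_e(t)\exp(-2\pi ikt)\,dt
$$
depend continuously on $e$. Since $d_e$ has total variation at most 2 over a period, $|c_k(e)|\le1/|k|$ for $k\ne0$.

Let $\Sigma_\theta$ be the set of functionals $ke$ with $e\in E\setminus\{0\}$, $k\in\mathbb Z\setminus\{0\}$ and $c_k(e)\ne0$. We call these the *frequencies* of $\theta$. Put $E_m=E\cup2E\cup\cdots\cup mE$, a compact metrizable set. Frequencies have the following properties.

- **(F1)** Suppose that $\xi=ke$ with $k\ne0$ and $c_k(e)\ne0$, and that $e'\in E\setminus\{0\}$ is proportional to $\xi$. Then $\xi=k'e'$ for an integer $k'$, and $k'c_{k'}(e')=kc_k(e)$.
- **(F2)** $\Sigma_\theta\cap E_m$ is open in $E_m$.

To prove (F1), write $e'=\rho e$. Then $d_{e'}(\rho t)=\rho\,d_e(t)$, first for $t\in e(V)$ and then for all $t$. Multiply by $\exp(-2\pi ikt)$ and take mean values over $\mathbb R$. The right side gives $\rho c_k(e)\ne0$. The left side gives $c_{k/\rho}(e')$ if $k/\rho\in\mathbb Z$, and 0 otherwise. So we may take $k'=k/\rho$.

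By (F1), $\Sigma_\theta\cap kE=\{ke:e\in E\setminus\{0\},\ c_k(e)\ne0\}$, which is open in $kE$. Thus $E_m\setminus\Sigma_\theta$ is a finite union of compact sets, proving (F2). We also see that $a_\theta(ke)=kc_k(e)$ defines a nowhere zero Borel function on $\Sigma_\theta$.

Let $\Sigma$ be the union of the sets $\Sigma_\theta$ over all normalized coarse step-isometries between dense subsets of $X$. Call $L\subset\Sigma$ a *section* if no two distinct elements of $L$ are proportional and $L\cap E_m$ is open in $E_m$ for every $m$.

The next lemma says that the values of an element of $X$ on a section can be prescribed freely. It is in the spirit of the theorem of de Leeuw and Katznelson [dLK] that a non-affine function operating on a function space forces the space to be large.

**Lemma 12.** *Let $L$ be a section. Suppose that $g\colon\bigcup_mE_m\to\mathbb R$ is bounded, vanishes off $L$, and is continuous on each $E_m$. Then there is $x\in X$ with $\xi(x)=g(\xi)$ for all $\xi\in L$.*

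*Proof.* For $e\in E$ put $\tilde g(e)=\sum_{k\ne0}g(ke)/k$. At each $e$ at most one term is non-zero, so the series converges uniformly and $\tilde g\in C(E)$. Regard $X$ as a closed subspace of $C(E)$. It suffices to prove that $\tilde g\in X$, since $k\tilde g(e)=g(ke)$ whenever $ke\in L$.

By the Hahn–Banach theorem, we must show that $\int\tilde g\,d\lambda=0$ for every finite signed Borel measure $\lambda$ on $E$ that annihilates $X$. We may discard any mass at 0. For Borel sets $A\subset L$, define
$$
\nu(A)=\sum_{k\ne0}\frac1k\,\lambda\{e:ke\in A\}.
$$
The sets $\{e:ke\in L\}$ are disjoint, so $\nu$ is a finite signed measure, and $\int\tilde g\,d\lambda=\int g\,d\nu$. We show that $\nu=0$.

Fix a normalized $\theta\colon V\to W$. For $x\in V$ we have $d_e(e(x))=e(\theta x-x)$, and hence
$$
\int d_e(e(x))\,d\lambda(e)=0.\tag{7}
$$
By dominated convergence, (7) holds for every $x\in X$.

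Fix $x_1\in X$ and let $S=\{\xi\in\bigcup_mE_m:1<\xi(x_1)<2\}$. For a given $e$, the integers $k$ with $ke\in S$ all have the same sign, and any two have ratio less than 2. The sum of $1/|k|$ over them is therefore at most 1. Consequently
$$
\sigma(A)=\sum_{k\ne0}\int\mathbf 1_A(ke)\,c_k(e)\,d\lambda(e)
$$
defines a finite complex measure on $S$.

Take $x_2,\ldots,x_r\in X$ and a smooth function $G$ with compact support in $(1,2)\times\mathbb R^{r-1}$. Write $G(t)=\int\widehat G(y)\exp(2\pi i\,t\cdot y)\,dy$. For each $e\in E\setminus\{0\}$,
$$
\int_{\mathbb R^r}d_e\Big(e\Big(\sum_jy_jx_j\Big)\Big)\widehat G(y)\,dy=\sum_{k\ne0}c_k(e)\,G\big(ke(x_1),\ldots,ke(x_r)\big).
$$
Indeed, the corresponding identity is immediate for a trigonometric polynomial in place of $d_e$. It passes to uniform limits because $\widehat G$ is integrable and only finitely many $k$ contribute.

Integrate this identity against $\lambda$. By Fubini's theorem and (7),
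$$
\int_SG\big(\xi(x_1),\ldots,\xi(x_r)\big)\,d\sigma(\xi)=0.
$$
Thus all finite-dimensional marginals of $\sigma$ vanish. Since $X$ is separable, cylinder sets generate the Borel subsets of $S$, and so $\sigma=0$.

Now let $A$ be a Borel subset of $L\cap S\cap\Sigma_\theta$ on which $|a_\theta|$ is bounded away from zero. Then $\nu(A)=\int_Aa_\theta^{-1}\,d\sigma=0$. By countable additivity, $\nu$ vanishes on all Borel subsets of $L\cap S\cap\Sigma_\theta$.

As $\theta$ and $x_1$ vary, these sets give an open cover of each $L\cap E_m$, by (F2). Each such cover has a countable subcover. Hence $\nu=0$. ∎

Let $N$ be the set of $e\in E$ that have a multiple in $\Sigma$, and put
$$
q(x)=\sup_{e\in N}|e(x)|,
$$
with $q=0$ if $N$ is empty. This seminorm is dominated by the norm.

**Lemma 13.** *If $q(x)=\|x\|$ for all $x$, then $X$ is integer-weighted.*

*Proof.* Choose $\xi_1,\xi_2,\ldots\in\Sigma$ so that the lines $\mathbb R\xi_j$ together contain a dense subset of $N$. We first construct a section that meets all these lines.

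Starting from $C_0=\emptyset$, we build increasing compact sets $C_m\subset\Sigma\cap E_m$, none of which contains two distinct proportional elements. Given $C_{m-1}$, consider in turn the points $\xi_j\in E_m$ with $j\le m$, and add each one whose line is not yet represented. Call the result $C$. Let $C_m$ be the closed $\delta$-neighbourhood of $C$ in $E_m$, for a fixed compatible metric. By (F2), $C_m\subset\Sigma$ when $\delta$ is small.

Suppose that $\xi$ and $\rho\xi$ both lie in $\Sigma\cap E_m$. Write $\xi=ke$ and $\rho\xi=k'e'$, with $e,e'\in E$ and $1\le k,k'\le m$. By (F1), both $k\rho$ and $k'/\rho$ are integers. So $\rho$ belongs to a finite set depending only on $m$. If $C_m$ contained distinct proportional elements for arbitrarily small $\delta$, compactness would give $\xi,\rho\xi\in C$ with $\rho\ne1$. This is impossible, so every sufficiently small $\delta$ is suitable.

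Put $L=\bigcup_mC_m$. Since $C_m$ is a neighbourhood of $C_{m-1}$ in $E_m$, the set $L$ is a section. It meets every line $\mathbb R\xi_j$. Declare a subset of $L$ to be open if its intersection with each $E_m$ is open in $E_m$. Every $x\in X$ then defines a continuous function $\xi\mapsto\xi(x)$ on $L$.

Let $n(\xi)=\min\{m:\xi\in E_m\}$. Then $\xi/n(\xi)\in E$. By (F1), every non-zero element of $E$ proportional to $\xi$ has the form $\xi/k$, with $k\in\mathbb Z$ and $|k|\ge n(\xi)$. Therefore
$$
q(x)\le\sup_{\xi\in L}\frac{|\xi(x)|}{n(\xi)}\le\|x\|,
$$
which proves (IW1).

For (IW2), we construct $u\colon\bigcup_mE_m\to[0,1]$, continuous on each $E_m$, with $\{u>0\}=L$. Set $u=0$ off $L$ and put $E_0=\emptyset$. Once $u$ has been defined on $E_{m-1}$, it is continuous on the closed set $A=E_{m-1}\cup(E_m\setminus L)$. Extend it to a continuous $[0,1]$-valued function on $E_m$ by Tietze's theorem. Then add the distance to $A$, and truncate at 1. If $A$ is empty, use the constant 1.

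If $g$ is continuous on $L$ and $|g|\le u$, then its extension by zero is continuous on each $E_m$. Lemma 12 shows that $g\in X$. This applies in particular to $u$. ∎

### 5.2. The classification

**Theorem 14.** *For a non-zero separable real Banach space $X$, the following are equivalent.*

1. *$X$ is integer-weighted.*
2. *There is an admissible measure $\mu$ on $X$ such that $\mu^{\mathbb N}$ is universally geometrically Rado.*
3. *$X$ contains a geometrically Rado set with no repeated distances.*
4. *$X$ contains a countable dense set with no repeated distances that is not strongly non-Rado.*

*Proof.* Theorem 11 shows that 1 implies 2. Clearly 2 implies 3, and 3 implies 4. By Lemma 13, it remains to show that 4 fails whenever $q$ differs from the norm.

In that case the open set $O=\{z:\|z\|>q(z)+1\}$ is non-empty. Let $\theta$ be a normalized coarse step-isometry, and let $x,y$ be points of its domain with $x-y\in O$. If $e\in E\setminus N$ is non-zero, then $c_k(e)=0$ for all $k\ne0$. So $\phi_e$ is a translation, and $e(\theta x-\theta y)=e(x-y)$. If $e\in N$, then
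$$
|e(\theta x-\theta y)|\le|e(x-y)|+1\le q(x-y)+1<\|x-y\|.
$$
Taking maxima over $E$ gives $\|\theta x-\theta y\|=\|x-y\|$. Composing with a linear isometry does not affect this equality, so it holds for every coarse step-isometry.

Now let $V$ be countable and dense with no repeated distances, and let $\theta\colon V\to V$ be a coarse step-isometry. It maps each pair $\{x,y\}$ with $x-y\in O$ onto itself. Every $x\in V$ belongs to two different such pairs, so $\theta$ is the identity. Two independent samples from $\mathrm{LARG}(V,p)$ are almost surely faithful and unequal. They are therefore almost surely non-isomorphic. ∎

**Corollary 15.** *An integer-weighted space either is isometric to some $\ell^\infty_d$ or contains an isometric copy of $c_0$. Hence every countable dense set without repeated distances is strongly non-Rado in $\ell^1$, in $L^1[0,1]$, in every infinite-dimensional reflexive space, and in every strictly convex or smooth space of dimension at least 2.*

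*Proof.* Consider the set of evaluation functionals in $X^*$. If it is infinite, then, being Hausdorff, it contains infinitely many disjoint non-empty relatively open sets. Formula (5), for suitable tuples, gives a bump function supported in each. By (IW1), normalized functions with disjoint supports span an isometric copy of $c_0$.

If the set is finite, then (5) gives the indicator function of each of its points. These span $X$, so $X$ is isometric to $\ell^\infty_d$.

The first three kinds of space listed are infinite-dimensional and contain no copy of $c_0$. Strictly convex and smooth spaces contain no isometric copy of $\ell^\infty_2$. ∎

The integrality of the weights matters. The next example resembles the distinction between rational and irrational circumferences found by Angel and Spinka [AS] for circles.

**Corollary 16.** *For $\alpha>1$, give $C[0,1]$ the norm $\max(\|f\|_\infty,\alpha|f(0)|)$. The conditions of Theorem 14 hold if and only if $\alpha$ is rational.*

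*Proof.* If $\alpha=a/b$ with $a,b\in\mathbb N$, use the map $f\mapsto af$, with $n(0)=b$ and $n(s)=a$ for $s>0$.

Suppose that $\alpha$ is irrational, and write $\delta_s$ for evaluation at $s$. By Milman's theorem, $E$ is contained in the compact norming set $\{\pm\delta_s:s\in[0,1]\}\cup\{\pm\alpha\delta_0\}$. A function that vanishes at 0 and peaks only at $s>0$ shows that $\delta_s\in E$. Hence $\delta_0\in E$. The constant function 1 shows that $\alpha\delta_0\in E$.

By (F1), no frequency is proportional to $\delta_0$. Thus $q(1)\le1<\alpha=\|1\|$, and the proof of Theorem 14 shows that condition 4 fails. ∎

### 5.3. Graphs on $C(K)$

Let $K$ be a compact metric space, and put $\mathsf{cross}(f,g)=\{s\in K:f(s)-g(s)\in\mathbb Z\}$. For $X=C(K)$ we have $E=\{\pm\delta_s:s\in K\}$. By Theorem 1, a normalized coarse step-isometry preserves every crossing set.

The Banach–Stone theorem states that each surjective linear isometry of $C(K)$ has the form $f\mapsto\varepsilon\cdot(f\circ\psi)$, where $\psi$ is a homeomorphism of $K$ and $\varepsilon\colon K\to\{\pm1\}$ is continuous. So for each isomorphism $\theta$ of faithful graphs there is a homeomorphism $\psi$ such that, for all vertices $f$ and $g$,
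$$
\mathsf{cross}(\theta f,\theta g)=\psi^{-1}\big(\mathsf{cross}(f,g)\big).\tag{8}
$$

**Theorem 17.** *If $K$ is uncountable, then $C(K)$ carries $2^{\aleph_0}$ admissible measures $\mu$ for which $\mu^{\mathbb N}$ is universally geometrically Rado and the resulting graphs are pairwise non-isomorphic.*

*Proof.* The space $K$ contains a Cantor set. Since a Cantor set is homeomorphic to its square, $K$ also contains a nowhere dense Cantor set $\Delta$. Let $Z\subset\Delta$ be closed and non-empty.

In Section 4 take $L=K$ and $n=u=1$, and choose $D$ disjoint from $Z$. Let $h=\min(\frac12,\operatorname{dist}(\cdot,Z))$. The set $F_1=\{0,h\}$ is in general position, and $\mathsf{cross}(0,h)=Z$. Theorem 11 gives a measure whose graph $\mathsf G_Z$ has a faithful realization in which some pair of vertices has crossing set $Z$.

Fix such a realization. If $\mathsf G_{Z'}\cong\mathsf G_Z$, then (8) shows that $Z'$ is homeomorphic to one of its countably many crossing sets. It therefore suffices to know that $\Delta$ has $2^{\aleph_0}$ pairwise non-homeomorphic closed subsets.

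This is classical, and we recall a proof. Take a Cantor set $P$ and distinct points $p_1,p_2,\ldots,p_\infty\in P$ with $p_j\to p_\infty$. Let $A\subset\mathbb N$ be infinite. For each $j\in A$, attach a copy of the ordinal interval $[0,\omega^{j+1}]$ to $P$ by identifying its last point with $p_j$, and let the diameters of these copies tend to zero. The resulting space $Z$ is compact, metrizable and zero-dimensional, so it embeds in $\Delta$. Its perfect kernel is $P$, and its $i$th derived set satisfies
$$
P\cap\overline{Z^{(i)}\setminus P}=\{p_j:j\in A,\ j\ge i\}\cup\{p_\infty\}.
$$
This set changes between $i$ and $i+1$ exactly when $i\in A$. Hence the topology of $Z$ determines $A$. ∎

Finally, Theorem 14 asserts that a suitable measure exists, and not that every natural measure is suitable. This distinction is needed even for $C(K)$. Cook [C] constructed a connected compact metric space, with more than one point, whose only self-homeomorphism is the identity.

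**Theorem 18.** *Let $K$ be such a space. Let $\mu$ be a fully supported measure on $C(K)$ under which each evaluation $f(s)$ has a non-atomic law, for instance any fully supported Gaussian measure. Then $\mu^{\mathbb N}$-almost every vertex set is strongly non-Rado.*

*Proof.* Let $(f_i)$ be the sample. Consider two pairs of indices $\{i,j\}$ and $\{k,l\}$ with $i\notin\{k,l\}$, and condition on all the functions except $f_i$. If $\mathsf{cross}(f_k,f_l)$ is non-empty, fix a point $s$ in it. Almost surely $s\notin\mathsf{cross}(f_i,f_j)$. Thus, almost surely, no non-empty crossing set belongs to two different pairs.

By (8), with $\psi$ the identity, an isomorphism between faithful graphs on this vertex set maps each pair with a non-empty crossing set onto itself. Since $K$ is connected, $f$ and $g$ cross whenever the oscillation of $f-g$ exceeds 1. By density, every vertex crosses at least two others. So the isomorphism is the identity, and we conclude as in Theorem 14. ∎
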